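\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathfrak n}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathbf d}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vect}{\mathrm{Vect}^\infty M}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\com}{com}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Abelian actions on nilmanifolds of arbitrary step]{Local rigidity of discrete Abelian actions on nilmanifolds of arbitrary step}
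\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove transversal local rigidity for $\Z^k$ actions by translations on compact nilmanifolds of any step, under two Diophantine conditions which involve only the $2$-step factor. We also show that a single perturbation with unchanged rotation vector is smoothly conjugate to a translation action. For ergodic actions on Heisenberg nilmanifolds our conditions are necessary for this. The proofs rest on cohomological rigidity, with estimates in rescaled norms which take the place of a tame splitting.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many algebraic actions of higher rank Abelian groups are locally rigid, as Katok and Spatzier showed in the Anosov case \cite{KS}. In the absence of hyperbolicity there are usually algebraic deformations, and one asks whether they account for all perturbations, once Diophantine conditions are imposed. The model is Moser's theorem on commuting circle maps \cite{M}. Petkovi\'c \cite{P} extended it to tori, under a condition on the rotation sets of the generators.

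For parabolic actions, Damjanovi\'c and Katok \cite{DK} introduced \emph{transversal} local rigidity: every perturbation of a suitable finite dimensional family of actions contains a smooth conjugate of the given action. Wang \cite{W} treated large classes of algebraic actions with weak or no hyperbolicity. Damjanovi\'c, Fayad and Saprykina \cite{DFS} treated parabolic affine $\Z^2$ actions on tori with a generator of step $2$. For translations on nilmanifolds other than tori we know of two results. Damjanovi\'c \cite{D} proved transversal local rigidity for Diophantine $\R^2$ actions with a central generator on $2$-step nilmanifolds. Damjanovi\'c and Tanis \cite{DT} proved it for $\Z^2$ actions on Heisenberg nilmanifolds whose two generators are Diophantine vectors in the two coordinate Lagrangian subspaces. They point to the lack of such results in higher step.

In this paper we extend the theorem of \cite{DT} to nilmanifolds of any step and to any number of generators. We also obtain a conclusion which involves no family: each small perturbation with the same rotation vector is smoothly conjugate to a translation action. This appears to be new even for the actions in \cite{DT}. On Heisenberg nilmanifolds we determine exactly which ergodic translation actions have this property.

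The difficulty in higher step is tameness. The known estimates for the cohomological equation of a nilflow, due to Flaminio and Forni \cite{FF}, lose a number of derivatives which grows with the order of the norm, while the usual KAM scheme asks for a fixed loss. We use instead a family of left invariant metrics depending on a scale $t$, in which the first layers of the lower central series are stretched much more than the last ones. This order is opposite to that of Carnot dilations. In these metrics, solving the cohomological equation costs a \emph{fixed power of $t$} at every order, and then the number of derivatives lost is irrelevant. For the second coboundary operator we only need a H\"older estimate in a low norm, which follows from polynomial decay of matrix coefficients. Smoothing adapted to particular directions is also a main tool in \cite{W}, in a different form.

\subsection{Setting}\label{setting}
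Let $N$ be a connected, simply connected nilpotent Lie group of dimension $d$ and step $s$, and let $\Gamma$ be a lattice in $N$. We equip $M=\Gamma\backslash N$ with the Haar probability measure and write $\Ave$ for the average. Let $\n_1=\n$, $\n_{j+1}=[\n,\n_j]$ be the lower central series of the Lie algebra, and $N_j=\exp\n_j$. A bar denotes the projection from $N$ or $\n$ to $\n/\n_2$.

We fix a basis $X_1,\dots,X_d\in\log\Gamma$ of $\n$ which contains a basis of each $\n_j$ (see \cite[Chapter 5]{CG}), and declare it orthonormal. The \emph{level} $j(p)$ of $X_p$ is the largest $j$ with $X_p\in\n_j$. Let $\Lambda_j$ be the set of \emph{nonzero} linear forms on $\n_j$ which vanish on $\n_{j+1}$ and are integral on $\log(\Gamma\cap N_j)$.

We identify $N^k$ with $\n^k$ by the logarithm. The commuting tuples form a real algebraic set $\cV\subset N^k$. Each $a\in\cV$ defines a \emph{translation action} $\rho^a$ of $\Z^k$, generated by the maps $x\mapsto xa_i$. Its \emph{rotation vector} is $\bar a=(\bar a_1,\dots,\bar a_k)$. Throughout the paper we fix $a^*\in\cV$ and put
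\[
\rho=\rho^{a^*},\qquad \alpha=\overline{a^*},\qquad \cV_R=\{a\in\cV:|a-a^*|\le R\},\qquad \cB=\{b\in\cV_1:\bar b=\alpha\}.
\]
Our Diophantine conditions are that, for some $c>0$ and some integer $\gamma\ge1$,
\begin{align}
\max_i\ \dist(\la(\alpha_i),\Z)&\ge c|\la|^{-\gamma} &&\text{for all }\la\in\Lambda_1,\tag{D1}\label{D1}\\
\max_{i,l}\ \big|\la([\alpha_i,\cdot\,])\wedge\la([\alpha_l,\cdot\,])\big|&\ge c|\la|^{-\gamma} &&\text{for all }\la\in\Lambda_2.\tag{D2}\label{D2}
\end{align}
Here $\la([\alpha_i,\cdot\,])$ is a linear form on $\n/\n_2$. Condition \eqref{D1} is the simultaneous Diophantine condition on the base torus. Condition \eqref{D2} excludes rank one factors in a quantitative way: its left side vanishes exactly when the generators span at most a line modulo the center of $\n/\ker\la$.

There are examples in every step.
\begin{enumerate}
\item If $N$ is a Heisenberg group, \eqref{D2} just says that the $\alpha_i$ span a space of dimension at least two. So the actions of \cite{DT} satisfy both conditions.
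\item Let $N$ be any complex nilpotent group with a lattice, such as the group of complex unipotent upper triangular matrices of size $s+1$. For almost every $Y\in\n$ the vector $\bar Y$ satisfies \eqref{D1} by itself. Then $(\exp Y,\exp\sqrt{-1}\,Y)$ satisfies \eqref{D2} as well. Indeed, in a Hermitian norm the two forms in \eqref{D2} are orthogonal and of equal length, and Lemma~\ref{arith}(a) bounds this length from below.
\item If $\alpha$ has algebraic coordinates, then by Liouville's inequality both conditions hold as soon as their left sides never vanish.
\end{enumerate}

We now define the rescaled norms. Put $\kappa=\max\{\gamma+1,2s+1\}$ and
\[
w_j=\kappa^{s-j},\qquad X_p^t=t^{-w_{j(p)}}X_p\quad(t\ge1).
\]
For a word $I=(p_1,\dots,p_r)$ let $X_I^t=X^t_{p_1}\cdots X^t_{p_r}$ and $|I|=r$. Set
\[
[f]_{r,t}=\max_{|I|=r}\sup_M|X_I^tf|,\qquad |f|_{r,t}=\max_{q\le r}\,[f]_{q,t},\qquad \|f\|_{r,t}^2=\sum_{|I|\le r}\|X_I^tf\|_{L^2}^2 .
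\]
For $t=1$ we omit $t$, and obtain the usual $C^r$ and Sobolev norms. Vector fields are viewed as maps $M\to\n$. Their norms are taken coordinatewise in the unscaled basis $(X_p)$.

\subsection{Results on cohomological rigidity}
For $b\in N^k$ define operators on functions and on vector fields by
\[
L_if(x)=f(xb_i)-f(x),\qquad L_iH(x)=\Ad(b_i)H(xb_i)-H(x).
\]
A \emph{cochain} is a $k$-tuple $F=(F_i)$ of smooth functions or of smooth vector fields. The coboundary operators are
\[
(\dd_1H)_i=L_iH,\qquad (\dd_2F)_{il}=L_lF_i-L_iF_l .
\]
We write $\dd_1^b,\dd_2^b$ when $b$ varies. If $b\in\cV$, then $\dd_2\dd_1=0$, and the first cohomology of $\rho^b$ is $\ker\dd_2/\operatorname{im}\dd_1$. It is called \emph{constant} if it equals the cohomology with constant coefficients, that is, if every cocycle of zero average is a coboundary.

\begin{theorem}\label{cohomology}
Assume \eqref{D1} and \eqref{D2}, and let $b\in\cB$. Then $H^1_{\rho^b}(C^\infty(M))$ and $H^1_{\rho^b}(\vect)$ are constant. More precisely, in both cases there is a linear operator $K_b$ on cochains of zero average with the following properties.
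\begin{enumerate}
\item[(i)] There is $\sigma_0\ge0$ such that for every $r$ there are $r'$ and $C_r$ with
\[
|K_bF|_{r,t}\le C_r\,t^{\sigma_0}|F|_{r',t}\qquad\text{for all }t\ge1 .
\]
\item[(ii)] There are $\theta\in(0,1]$, $r_0$ and $C$ such that
\[
|F-\dd_1K_bF|_0\le C\,|\dd_2F|_0^{\theta}\,|F|_{r_0}^{1-\theta}.
\]
\end{enumerate}
The constants do not depend on $b\in\cB$.
\end{theorem}

On Heisenberg nilmanifolds the same construction gives a tame splitting.

\begin{theorem}\label{tame}
Let $N$ be a Heisenberg group, and assume \eqref{D1} and \eqref{D2}. For the action $\rho$, with either kind of coefficients, there are $\sigma$ and a linear operator $K$ on cochains of zero average such that, for all $r$,
\[
\|KF\|_r\le C_r\|F\|_{r+\sigma},\qquad \|F-\dd_1KF\|_r\le C_r\|\dd_2F\|_{r+\sigma}.
\]
For functions one can take $\sigma=\max\{\gamma,4\}$.
\end{theorem}

\begin{remark}
Theorem~\ref{tame} confirms the expectation in \cite[Remark 1.4]{DT} about lattice subactions of the actions of Cosentino and Flaminio \cite{CF}, for Diophantine subactions of rank at least two. The cohomology of related return maps is studied in \cite{Ki}. In \cite[Remark 1.6]{DT} the authors ask for actions in step greater than $2$ with constant cohomology and tame inverses. Theorem~\ref{cohomology} gives constant cohomology in every step, but we do not claim tameness in the ordinary norms there. The globally hypoelliptic actions of \cite{D,Sa} are another source of finite dimensional cohomology, and examples of higher step are announced in \cite{Sa}. The actions in \cite{D} do not satisfy \eqref{D2}.
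\end{remark}

\subsection{Local rigidity results}
A \emph{presentation} is a pair $(a,F)$, with $a\in N^k$ and $F\in(\vect)^k$, such that the maps
\begin{equation}\label{pres}
f_i(x)=x\exp(F_i(x))\,a_i
\end{equation}
are diffeomorphisms of $M$ whose lifts to $N$, given by the same formula, commute. The $a_i$ need not commute. Every smooth $\Z^k$ action close to $\rho^a$, $a\in\cV$, has a presentation $(a,F)$ with $F$ small, because two nearby lifts of the same map coincide.

We say that $(a,F)$ \emph{admits the rotation vector} $\alpha$ if each $f_i$ has some invariant probability measure $\mu_i$ with $\bar a_i+\int\bar F_i\,d\mu_i=\alpha_i$. An \emph{$R$-small conjugacy} is a $C^\infty$ diffeomorphism $h(x)=x\exp H(x)$ with $|H|_1\le R$.

The first result is transversal local rigidity with respect to the family of all nearby translation actions. This family may be singular at $\rho$.

\begin{theorem}\label{transversal}
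Assume \eqref{D1} and \eqref{D2}. There is $r$ such that for every $R>0$ there is $\e>0$ with the following property. Let $(\tau,F^\tau)$, $\tau\in\cV_R$, be presentations such that $|F^\tau|_r\le\e$ and $\tau\mapsto F^\tau$ is continuous in the $C^0$ topology. Then, for some $\tau$, the action $(\tau,F^\tau)$ is conjugate to $\rho$ by an $R$-small conjugacy.
\end{theorem}

\begin{theorem}\label{rotation}
Assume \eqref{D1} and \eqref{D2}. There is $r$ such that for every $R>0$ there is $\e>0$ with the following property. If $(a^*,F)$ admits the rotation vector $\alpha$ and $|F|_r\le\e$, then it is conjugate by an $R$-small conjugacy to $\rho^b$, for some $b\in\cV_R$ with $\bar b=\alpha$.
\end{theorem}

The perturbations are not assumed to preserve a volume.

\begin{theorem}\label{heisenberg}
Let $N$ be the Heisenberg group of dimension $2n+1$, and let $\rho$ be ergodic.
\begin{enumerate}
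\item[(a)] The conclusion of Theorem~\ref{rotation} holds if and only if \eqref{D1} holds and the $\alpha_i$ span a space of dimension at least two.
\item[(b)] Suppose that \eqref{D1} holds, $k\ge2$, and the $\alpha_i$ are linearly independent. Then the perturbation in Theorem~\ref{rotation} is smoothly conjugate to $\rho$ itself. Theorem~\ref{transversal} remains true if $\cV$ is replaced by the set $\mathcal S$ of tuples in $\cV$ with the same central coordinates as $a^*$. Near $a^*$, this set is a manifold of dimension $2nk-\binom k2$.
\end{enumerate}
\end{theorem}

For $k=2$ the dimension is $4n-1$, and part (b) contains \cite[Theorem 1.7]{DT}.

\begin{corollary}\label{flows}
Let $Y_1,\dots,Y_k\in\n$ commute. Suppose that $\alpha_i=\bar Y_i$ satisfy \eqref{D2}, and that $\max_i|\la(\alpha_i)|\ge c|\la|^{-\gamma}$ for all $\la\in\Lambda_1$. Then Theorems~\ref{transversal} and \ref{rotation} hold for the $\R^k$ action generated by the $Y_i$. Here perturbations are commuting vector fields $\tau_i+F_i^\tau$, respectively $Y_i+F_i$. The condition on the rotation vector is that $\int\bar F_i\,d\mu_i=0$ for some invariant probability measure $\mu_i$ of the $i$-th flow.
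\end{corollary}

\subsection{Structure of the paper}
Section~\ref{linear} contains the linear theory. We invert the first coboundary operator in Section~\ref{green} and obtain the splitting in Sections~\ref{split} and \ref{fields}. In Section~\ref{kam} we set up the iteration and prove Theorems~\ref{transversal} and \ref{rotation}. Section~\ref{last} treats Heisenberg nilmanifolds and continuous time. The elementary properties of the rescaled norms are proved in the appendix.

\section{Proofs of Theorems~\ref{cohomology} and \ref{tame}}\label{linear}

In this section $b\in\cB$ and $Y_i=\log b_i$. Constants are independent of $b$, of $t$, and of the form $\la$ below. We work with complex valued functions. Since $\dd_1$ is a real operator, the real case follows by taking the real part of $KF$.

\subsection{Representation spaces}
Write $U_gf(x)=f(xg)$ and $U_i=U_{b_i}$. Then $U_gXU_g^{-1}=\Ad(g)X$ for $X\in\n$. For $\la\in\Lambda_j$ let
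\[
\cH_\la=\{f\in L^2(M): U_{\exp Z}f=e^{2\pi\mathrm i\la(Z)}f\ \text{ for all }Z\in\n_j\}.
\]
Fourier series in the fibers of the principal torus bundles $\Gamma N_{j+1}\backslash N\to\Gamma N_j\backslash N$ show that the functions of zero average form the orthogonal sum of the $\cH_\la$, $\la\in\Lambda_1\sqcup\dots\sqcup\Lambda_s$. These spaces are $N$-invariant, so the sum is orthogonal for every norm $\|\cdot\|_{r,t}$. Let $\cH_\la^\infty=\cH_\la\cap C^\infty(M)$.

Put $\Theta=1+t^{-w_j}|\la|$. The vectors $X_p^t$ of level $j$ act on $\cH_\la$ by the scalars $2\pi\mathrm i\,t^{-w_j}\la(X_p)$. Hence
\begin{equation}\label{absorb}
\Theta^q\|f\|_{r,t}\le C_{q,r}\|f\|_{r+q,t}\qquad(f\in\cH_\la^\infty).
\end{equation}

For $1\le q\le j$ and $Y\in\n_q$ define the seminorm
\[
\cN_q(Y)=\max\big|\la(\ad X_{p_1}\cdots\ad X_{p_{j-q}}Y)\big|,
\]
where the maximum is over basis vectors of level one. It vanishes on $\n_{q+1}$. The next lemma carries the Diophantine conditions to all levels.

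\begin{lemma}\label{arith}
Let $j\ge2$ and $\la\in\Lambda_j$.
\begin{enumerate}
\item[(a)] Under \eqref{D1} there is $i$ such that the norm $\delta$ of the form $\la([Y_i,\cdot\,])$ on $\n_{j-1}$ satisfies $C^{-1}|\la|^{-\gamma}\le\delta\le C|\la|$.
\item[(b)] Under \eqref{D2}, for every $i$ there is $l$ such that $\cN_1(mY_i+nY_l)\ge C^{-1}|\la|^{-\gamma-1}|n|$ for all $m,n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X\in\n$ and $X'\in\n_{j-1}$, the logarithm of the commutator of $\exp X$ and $\exp X'$ is $[X,X']$ modulo $\n_{j+1}$. So $\la([X,X'])\in\Z$ if $X,X'\in\log\Gamma$. Moreover, $\la([X_p,X_{p'}])\ne0$ for some $X_p$ of level one and some $X_{p'}$ of level $j-1$. Thus $\la([\,\cdot\,,X_{p'}])\in\Lambda_1$ and $\la\circ\ad X_p\in\Lambda_{j-1}$, and both have norm at most $C|\la|$. Condition \eqref{D1} for the first form gives (a).

Repeating the second construction, we find $\mu=\la\circ\ad X_{p_1}\cdots\ad X_{p_{j-2}}\in\Lambda_2$ with $|\mu|\le C|\la|$. Put $\xi_l=\mu([\alpha_l,\cdot\,])$ and $\Delta=\max_l\dist(\xi_l,\R\xi_i)$. Decomposing along $\R\xi_i$ and its orthogonal complement gives $|\xi_l\wedge\xi_{l'}|\le C\Delta|\mu|$ for all $l,l'$. By \eqref{D2}, $\Delta\ge C^{-1}|\la|^{-\gamma-1}$. If $l$ attains the maximum, then $\cN_1(mY_i+nY_l)\ge C^{-1}|m\xi_i+n\xi_l|\ge C^{-1}\Delta|n|$.
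\end{proof}

\subsection{The cohomological equation in rescaled norms}\label{green}
This subsection uses only \eqref{D1}. For each $\la$ we choose an index $i=i(\la)$ and a left inverse $G$ of $L_i$ on $\cH_\la^\infty$.

If $\la\in\Lambda_1$, we choose $i$ by \eqref{D1}. Then $L_i$ is a scalar, and $G=L_i^{-1}$ has modulus at most $C|\la|^\gamma$.

If $\la\in\Lambda_j$ and $j\ge2$, we take $i$ and $\delta$ from Lemma~\ref{arith}(a). Choose $W\in\n_{j-1}$ with
\[
\la([Y_i,W])=1,\qquad |W|=1/\delta\le C|\la|^\gamma .
\]
The use of such a conjugate vector comes from \cite{FF}. The operator $D=W/(2\pi\mathrm i)$ is self-adjoint on $\cH_\la$. Since $\n_{j+1}$ acts by zero,
\begin{equation}\label{shift}
U_gDU_g^{-1}=D+\la([\log g,W])\qquad(g\in N).
\end{equation}
Consequently, if $\phi\in C^\infty(\R)$ is bounded with all its derivatives, then $\phi(D)$ preserves $\cH^\infty_\la$, and
\begin{equation}\label{commute}
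X\phi(D)=\phi(D)X+\la([X,W])\phi'(D),\qquad \phi(D)U_i^m=U_i^m\phi(D-m).
\end{equation}
Fix a real smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\chi_m=-\chi$ for $m\ge0$ and $\chi_m=1-\chi$ for $m<0$. Define
\begin{equation}\label{defG}
G=\sum_{m\in\Z}\chi_m(D)U_i^m .
\end{equation}
This operator glues together the forward and backward series used in \cite{DT}.

\begin{proposition}\label{propG}
The series \eqref{defG} converges on $\cH_\la^\infty$ in all Sobolev norms. For every $r$ there are $r'$ and $C_r$ such that, for all $\la\in\Lambda_1\sqcup\dots\sqcup\Lambda_s$ and $t\ge1$,
\begin{equation}\label{estG}
\|Gf\|_{r,t}\le C_r\,t^{(\gamma+1)w_1}\|f\|_{r',t}\qquad(f\in\cH_\la^\infty).
\end{equation}
For $j\ge2$, with $\psi(y)=\chi(y+1)-\chi(y)$, we have
\begin{equation}\label{idG}
GL_i=I,\qquad I-L_iG=\sum_{m\in\Z}\psi(D)U_i^m .
\end{equation}
\end{proposition}

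\begin{proof}
For $j=1$ use $|\la|\le\Theta t^{w_1}$ and \eqref{absorb}. Let $j\ge2$, and put
\[
T=1+t^{w_{j-1}}/\delta,\qquad \langle m\rangle=1+|m|/T .
\]
Since $|\la|\le\Theta t^{w_j}$ and $w_1\ge w_{j-1}\ge(\gamma+1)w_j$, we have
\begin{equation}\label{sizes}
T\le C\Theta^\gamma t^{2w_{j-1}},\qquad T\delta t^{-w_{j-1}}\le C\Theta,\qquad |\la([X_p^t,W])|\le C\Theta^{\gamma+1}.
\end{equation}
For the last bound, note that $\la([X_p^t,W])$ vanishes unless $j(p)=1$, and is then at most $Ct^{-w_1}|\la|^{\gamma+1}$.

Next, $X_p^tU_i^m=U_i^m\,(e^{-m\ad Y_i}X_p^t)$. We claim that $e^{-m\ad Y_i}X_p^t$ acts on $\cH_\la$ as a linear combination of $I,X_1^t,\dots,X_d^t$ with coefficients bounded by $C\Theta^{\gamma s}\langle m\rangle^s$. Let $q=j(p)$. There are three cases.
\begin{itemize}
\item If $q\ge j$, it acts as $X_p^t$.
\item If $q=j-1$, it acts as $X_p^t$ plus a scalar. By \eqref{sizes}, the modulus of this scalar is at most $2\pi|m|\delta t^{-w_{j-1}}\le C\Theta\langle m\rangle$.
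\item If $q\le j-2$, it differs from $X_p^t$ by a vector in $\n_{q+1}$ of norm at most $C(T\langle m\rangle)^st^{-w_q}$. Passing to the rescaled basis multiplies the coordinates of this vector by at most $t^{w_{q+1}}$. As $w_{j-1}\le w_{q+1}$, they become at most $C\Theta^{\gamma s}\langle m\rangle^s\,t^{(2s+1)w_{q+1}-w_q}$. The exponent of $t$ is not positive, by the choice of $\kappa$.
\end{itemize}
This proves the claim.

Let $E_m$ be the spectral projection of $D$ for the set $\{|y|\ge|m|-1\}$. The function $\chi_m(y-m)$ and its derivatives are supported in this set. On it, $\langle m\rangle\le2+|y|/T$. Also, $D/T$ is a combination of the $X_p^t$ with bounded coefficients. Therefore
\[
\|E_mf\|_0\le C_q\langle m\rangle^{-q}\|f\|_{q,t}\qquad\text{for every }q .
\]
Given a word $I$ with $|I|\le r$, move $X_I^t$ to the right through $\chi_m(D)$ and $U_i^m$, using \eqref{commute}, \eqref{sizes} and the claim. We obtain
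\begin{align*}
\|\chi_m(D)U_i^mf\|_{r,t}&\le C_r\Theta^{\gamma sr}\langle m\rangle^{sr}\sum_{|I|\le r}\|E_mX_I^tf\|_0\\
&\le C_r\Theta^{\gamma sr}\langle m\rangle^{-2}\|f\|_{(s+1)r+2,\,t}.
\end{align*}
Now $\sum_m\langle m\rangle^{-2}\le CT\le C\Theta^\gamma t^{2w_1}$, and \eqref{absorb} absorbs the powers of $\Theta$. This proves convergence and \eqref{estG}.

Finally, shifting the index of summation gives
\[
GL_i=\sum_m(\chi_{m-1}-\chi_m)(D)U_i^m,\qquad L_iG=\sum_m\big(\chi_{m-1}(D+1)-\chi_m(D)\big)U_i^m .
\]
Since $\chi_{m-1}-\chi_m$ equals $1$ for $m=0$ and $0$ otherwise, \eqref{idG} follows.
\end{proof}

On scalar cochains of zero average define $K^0$ by setting $K^0F=GF_{i(\la)}$ in each $\cH_\la$. Then $K^0\dd_1=I$ on functions of zero average. The Sobolev inequality gives $|f|_{r,t}\le C_rt^{dw_1}\|f\|_{r+d,t}$. By \eqref{estG} and orthogonality, $K^0$ therefore satisfies part (i) of Theorem~\ref{cohomology}.

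\begin{corollary}\label{invariant}
Under \eqref{D1}, smooth $\rho^b$-invariant functions and vector fields are constant.
\end{corollary}

\begin{proof}
For functions use $K^0\dd_1=I$. If a vector field $H$ is invariant, so is $H-\Ave H$. If the latter takes values in $\n_j$, its coordinates of level $j$ are invariant functions of zero average. So it takes values in $\n_{j+1}$, and by induction it vanishes.
\end{proof}

\subsection{Decay of matrix coefficients}
The following quantitative Mautner phenomenon is proved by a van der Corput induction along the lower central series, in the spirit of \cite{GT}.

\begin{lemma}\label{mautner}
Let $\la\in\Lambda_j$, $1\le q<j$ and $\theta_q=4^{q-j}$. For $Y\in\n_q$ and $f,f'\in\cH_\la^\infty$,
\[
|\langle U_{\exp Y}f,f'\rangle|\le C\,\cN_q(Y)^{-\theta_q}\|f\|_1\|f'\|_1 .
\]
\end{lemma}

\begin{proof}
We use descending induction on $q$. We may assume that $\|f\|_1=\|f'\|_1=1$ and $\cN:=\cN_q(Y)\ge1$. Choose a basis vector $X$ of level one with $\cN_{q+1}([X,Y])=\cN$. Put $g=\exp Y$, and define $c_u$ by $\exp(uX)\,g\exp(-uX)=gc_u$. Then $c_u\in N_{q+1}$, and $\log c_u=u[X,Y]$ modulo $\n_{q+2}$.

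The operator $U_{\exp(-uX)}$ moves $f$ and $f'$ by at most $|u|$ in $L^2$. So $\langle U_gU_{c_u}f,f'\rangle$ differs from $\langle U_gf,f'\rangle$ by at most $2|u|$. Averaging over $u\in[0,\eta]$ gives
\[
|\langle U_gf,f'\rangle|\le2\eta+\Big\|\frac1\eta\int_0^\eta U_{c_u}f\,du\Big\|_0 .
\]
If $q=j-1$, then $U_{c_u}=e^{\pm2\pi\mathrm iu\cN}$, and the integral vanishes for $\eta=1/\cN$. If $q<j-1$, apply the inductive hypothesis to $c_v^{-1}c_u$, whose logarithm is $(u-v)[X,Y]$ modulo $\n_{q+2}$. The square of the last norm is at most
\[
C\eta^{-2}\int_0^\eta\!\!\int_0^\eta(|u-v|\,\cN)^{-\theta_{q+1}}\,du\,dv\le C(\eta\cN)^{-\theta_{q+1}} .
\]
Take $\eta=\cN^{-1/2}$.
\end{proof}

\begin{lemma}\label{decay}
Assume \eqref{D1} and \eqref{D2}. Let $\la\in\Lambda_j$, $j\ge2$, $i=i(\la)$ and $\theta_0=4^{-s}$. For $f,f'\in\cH_\la^\infty$ the series
$\Sigma(f,f')=\sum_{m\in\Z}\langle U_i^mf,f'\rangle$
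converges absolutely. There is $l=l(\la)$ such that, for all $n\ge0$,
\[
|\Sigma(U_l^nf,f')|\le C|\la|^C(1+n)^{-\theta_0}\|f\|_4\|f'\|_4 .
\]
\end{lemma}

\begin{proof}
Take $l$ from Lemma~\ref{arith}(b). Put $g=b_i^mb_l^n$ and $\vartheta=\la([Y_l,W])$. By \eqref{shift},
\[
(m+n\vartheta)\langle U_gf,f'\rangle=\langle U_gDf,f'\rangle-\langle U_gf,Df'\rangle .
\]
Using this four times, we get
\[
|\langle U_gf,f'\rangle|\le C|\la|^{4\gamma}(1+|m+n\vartheta|)^{-4}\|f\|_4\|f'\|_4 .
\]
By Lemmas~\ref{mautner} and \ref{arith}(b), the left side is also at most $C|\la|^{\gamma+1}(1+n)^{-2\theta_0}\|f\|_1\|f'\|_1$. Take the geometric mean of the two bounds and sum over $m$.
\end{proof}

\subsection{Splitting for functions}\label{split}
Consider linear operators $A$ which depend on $b$ and possibly on $\la$. We call $A$ \emph{bounded} if for every $r$ there are $r'$ and $C$ with $\|AF\|_r\le C\|F\|_{r'}$. We call a bounded operator on cochains \emph{controlled} if for every $r$ there are $r'$, $C$ and $\theta\in(0,1]$ with
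\begin{equation}\label{controlled}
\|AF\|_r\le C\|\dd_2F\|_{r'}^\theta\|F\|_{r'}^{1-\theta}.
\end{equation}
In \eqref{controlled} one may increase $r'$ and decrease $\theta$. Hence sums of controlled operators are controlled, and so is a controlled operator followed by a bounded one. By the interpolation inequality $\|f\|_r^2\le C_r\|f\|_0\|f\|_{2r}$, it is enough to verify \eqref{controlled} for $r=0$.

\begin{proposition}\label{scalar}
Under \eqref{D1} and \eqref{D2}, the operator $I-\dd_1K^0$ is controlled.
\end{proposition}

\begin{proof}
By orthogonality and H\"older's inequality, it suffices to work in one $\cH_\la$, with constants independent of $\la$. Put $i=i(\la)$, $\tilde F=F-\dd_1GF_i$ and $\Phi=\dd_2F=\dd_2\tilde F$. For every $l$,
\[
\tilde F_l=GL_i\tilde F_l=G(L_l\tilde F_i-\Phi_{il}).
\]
So we only have to show that $F\mapsto\tilde F_i$ is controlled. If $\la\in\Lambda_1$, then $\tilde F_i=0$.

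Otherwise put $f'=\psi(D)\tilde F_i$. By \eqref{idG}, $\|\tilde F_i\|_0^2=\Sigma(F_i,f')$. Let $l$ be as in Lemma~\ref{decay}. The form $\Sigma(\cdot,f')$ vanishes on the image of $L_i$, and $L_lF_i=\Phi_{il}+L_iF_l$. Therefore, for $n\ge1$,
\[
\Sigma(F_i,f')=\Sigma(U_l^nF_i,f')-\sum_{q=0}^{n-1}\Sigma(U_l^q\Phi_{il},f').
\]
By \eqref{absorb}, \eqref{commute} and \eqref{estG} with $t=1$, we have $|\la|^C\|f'\|_4\le C'\|F\|_{r'}$ for some $r'\ge4$. Lemma~\ref{decay} now gives
\[
\|\tilde F_i\|_0^2\le C\big(n^{-\theta_0}\|F\|_{r'}+n\|\Phi\|_{r'}\big)\|F\|_{r'} .
\]
If $\Phi=0$, let $n\to\infty$. If not, put $y=\|\Phi\|_{r'}/\|F\|_{r'}\le C$ and $n=\lceil y^{-1/2}\rceil$. Then $\|\tilde F_i\|_0\le Cy^{\theta_0/4}\|F\|_{r'}$.
\end{proof}

\subsection{Splitting for vector fields}\label{fields}
As in \cite{D,DT}, we use the triangular form of the coboundary operators.

\begin{proof}[Proof of Theorem~\ref{cohomology}]
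If $I-\dd_1K$ is controlled, then (ii) follows from the Sobolev inequality and the interpolation inequality for $\dd_2F$. Also, (ii) implies that the cohomology is constant. For functions we can thus take $K_b=K^0$.

For vector fields, let $K^0$ and the scalar coboundary operators $\dd_1^0,\dd_2^0$ act on each coordinate. Let $\pi_j$ and $\pi_{<j}$ be the projections onto the coordinates of level $j$ and of level less than $j$. Since $\Ad(b_i)-I$ maps each $\n_q$ into $\n_{q+1}$, there are bounded operators $B_1,B_2$ with
\[
\pi_j\dd_1=\dd_1^0\pi_j+B_1\pi_{<j},\qquad \pi_j\dd_2=\dd_2^0\pi_j+B_2\pi_{<j}.
\]
Put $Q=I-\dd_1K^0$, so that $\dd_2Q=\dd_2$. We show by induction that $\pi_{<j}Q^{j-1}$ is controlled. This is trivial for $j=1$. Assume it for $j$ and put $A=Q^{j-1}$. Then $\pi_{<j}QA=\pi_{<j}Q\pi_{<j}A$ is controlled. Next,
\[
\pi_jQA=(I-\dd_1^0K^0)\pi_jA-B_1K^0\pi_{<j}A,\qquad \dd_2^0\pi_jA=\pi_j\dd_2-B_2\pi_{<j}A .
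\]
The second identity shows that $\dd_2^0\pi_jA$ is controlled. By Proposition~\ref{scalar}, so is $(I-\dd_1^0K^0)\pi_jA$. By the first identity, so is $\pi_jQA$. This completes the induction.

Set $K_b=K^0(I+Q+\dots+Q^{s-1})$. Then $I-\dd_1K_b=Q^s$ is controlled. The weights $w_j$ decrease, so the matrix of $\Ad(b_i^{-1})$ in the basis $(X_p^t)$ is bounded uniformly in $t$. Hence $|\dd_1H|_{r,t}\le C_r|H|_{r,t}$. Estimates of the form (i) are preserved by sums and compositions, so $K_b$ satisfies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
For $\la\in\Lambda_1$ we keep $K^0$, which loses $\gamma$ derivatives in both estimates. Write $\Lambda_2=\{q\la_0:q\in\Z\setminus\{0\}\}$. We may assume that $\alpha_1,\alpha_2$ are independent. Choose $W_1,W_2\in\n$ with $\la_0([Y_i,W_l])=\delta_{il}$ for $i,l\in\{1,2\}$. On $\cH_{q\la_0}$ let $G_i$ be the operator \eqref{defG} built from $U_i$ and $W=W_i/q$.

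Now the scalars $\la([X_p,W])$ are bounded, and $e^{-m\ad Y_i}X_p$ acts as $X_p$ plus a scalar of size $O(|mq|)$. Since $qD=W_i/(2\pi\mathrm i)$, we have $(|q|(1+|m|))^r\|E_mf\|_0\le C_r\|f\|_r$ for every $r$. Moving derivatives to the right as in Proposition~\ref{propG} gives
\[
\|\chi_m(D)U_i^mf\|_r\le C_r(1+|m|)^{-2}\|f\|_{r+2}.
\]
So $G_i$ loses two derivatives, and $G_iL_i=I$. By \eqref{shift}, $G_1$ commutes with $L_2$.

Put $KF=G_1F_1$, $\tilde F=F-\dd_1KF$ and $\Phi=\dd_2F$. Then
\[
\tilde F_2=-G_1\Phi_{12},\qquad \tilde F_l=G_2(L_l\tilde F_2-\Phi_{2l})\quad\text{for all }l .
\]
This proves the theorem for functions. For vector fields repeat the induction in the previous proof, with this $K$ in place of $K^0$. Each estimate now holds with $\theta=1$ and a fixed loss of derivatives.
\end{proof}

\section{Proofs of Theorems~\ref{transversal} and \ref{rotation}}\label{kam}

We assume \eqref{D1} and \eqref{D2}. As in \cite{M,DK,DT}, commutativity makes the perturbation an approximate cocycle, which is reduced by a conjugation. Here each step is carried out in its own metric. We need the following facts, proved in the appendix.

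\begin{lemma}\label{calculus}
The following statements hold for $r\ge1$, with constants independent of $t\ge1$.
\begin{enumerate}
\item[(a)] $[\phi]_{r,t'}\le(t/t')^r[\phi]_{r,t}$ for $t'\ge t$, and $|\phi|_r\le t^{rw_1}|\phi|_{r,t}$.
\item[(b)] $[\phi]_{q,t}\le C_r|\phi|_0^{1-q/r}[\phi]_{r,t}^{q/r}$ for $q\le r$. Consequently,
\[
|\phi|_{r,t}\le C_r(|\phi|_0+[\phi]_{r,t}),\qquad |\phi_1\phi_2|_{r,t}\le C_r(|\phi_1|_0|\phi_2|_{r,t}+|\phi_1|_{r,t}|\phi_2|_0).
\]
\item[(c)] There are real linear operators $S_t$, preserving averages, such that
\[
|S_t\phi|_{r,t}\le C_r|\phi|_0,\qquad |\phi-S_t\phi|_0\le C_r[\phi]_{r,t}.
\]
\item[(d)] Let $f(x)=x\exp(F(x))g$, with $g$ in a fixed compact subset of $N$ and $t^{w_1}|F|_{1,t}\le1$. Then
$|\phi\circ f|_{r,t}\le C_r(|\phi|_{r,t}+t^{w_1}|\phi|_{1,t}|F|_{r,t})$.
\item[(e)] If $t^{w_1}|H|_{1,t}$ is less than a small constant, then $h(x)=x\exp H(x)$ is a diffeomorphism. If moreover $t^{w_1}|H|_{r,t}\le B$, then $|\phi\circ h^{\pm1}|_{r,t}\le C_{r,B}|\phi|_{r,t}$.
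\end{enumerate}
\end{lemma}

\subsection{The finite dimensional family of algebraic actions}
For $a\in N^k$ put $\com(a)=\sum_{i,l}|\log(a_ia_la_i^{-1}a_l^{-1})|$. This function is locally Lipschitz and semialgebraic, and its zero set is $\cV$. To deal with the singularities of $\cV$ we use four results of real algebraic geometry.
\begin{itemize}
\item A compact semialgebraic pair has a semialgebraic triangulation \cite[Theorem 9.2.1]{BCR}.
\item (\L ojasiewicz) If $u,v$ are continuous semialgebraic functions on a compact semialgebraic set and $v$ vanishes wherever $u$ does, then $|v|\le C|u|^\omega$ for some $\omega>0$ \cite[Corollary 2.6.7]{BCR}.
\item For small $R$, the set $\cV_R$ is homeomorphic to the cone over its link $\{\tau\in\cV:|\tau-a^*|=R\}$, by a map preserving the distance to $a^*$ \cite[Theorem 9.3.6]{BCR}.
\item (Sullivan \cite{Su}) The link of a point in a real algebraic set has even Euler characteristic. In particular it is not contractible.
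\end{itemize}

\begin{lemma}\label{family}
There are $\nu\in(0,\frac12]$, a closed ball $\mathcal U$ centered at $a^*$, and a continuous map $\Pi:\mathcal U\to\cV$ with the following properties.
\begin{enumerate}
\item[(a)] $\dist(a,\cB)\le C(\com(a)+|\bar a-\alpha|)^{2\nu}$ whenever $|a-a^*|\le1$.
\item[(b)] $|a-\Pi(a)|\le C\com(a)^{2\nu}$ for $a\in\mathcal U$.
\item[(c)] For every small $R>0$ there is $\eta>0$ such that, if $g:\cV_R\to\n^k$ is continuous and $|g(\tau)-\tau|\le\eta$ for all $\tau$, then $\Pi\circ g$ takes the value $a^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate the closed unit ball about $a^*$ with $\cV_1$ as a subcomplex. After a barycentric subdivision, $\cV_1$ is a retract of its open star: discard the other barycentric coordinates and normalize. This retraction is semialgebraic. Let $\Pi$ be its restriction to a small ball $\mathcal U$. Then (a) and (b) are \L ojasiewicz inequalities.

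For (c), take $R$ so small that $\mathcal U$ has radius at least $2R$ and $\cV_{2R}$ is a cone. Let $S$ be the link of radius $R$. It is not empty, since $a^*$ can be moved along the center. The inclusion $S\to\cV_{2R}\setminus\{a^*\}$ is a homotopy equivalence. For small $\eta$, the maps $g_u(\tau)=\Pi((1-u)\tau+ug(\tau))$, $u\in[0,1]$, move points by less than $R$. So this inclusion is homotopic to $g_1|_S$ in $\cV_{2R}\setminus\{a^*\}$. If $g_1$ omitted $a^*$, then $g_1|_S$ would be null-homotopic there, because $\cV_R$ is contractible. Then $S$ would be contractible, contrary to Sullivan's theorem.
\end{proof}

\subsection{The commutator operator}
From now on $|a-a^*|\le2$.

\begin{lemma}\label{commutator}
If $(a,F)$ is a presentation with $|F|_1\le1$, then
\[
\com(a)\le C|F|_0,\qquad |\dd_2^a(F-\Ave F)|_0\le C|F|_1^2 .
\]
\end{lemma}

\begin{proof}
Commutativity of the lifts of $f_i$ and $f_l$ reads
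\[
a_ia_la_i^{-1}a_l^{-1}=\exp(-\Ad(a_i)F_l\circ f_i)\exp(-F_i)\exp(F_l)\exp(\Ad(a_l)F_i\circ f_l).
\]
This gives the first bound. We have $F_l(f_i(x))=F_l(xa_i)+O(|F|_1^2)$. So, by the Baker--Campbell--Hausdorff formula, $(\dd_2^aF)_{il}$ is a constant plus $O(|F|_1^2)$. Subtract the average.
\end{proof}

\subsection{The conjugation operator}
Let $(a,F)$ be a presentation and let $h(x)=x\exp H(x)$ be a diffeomorphism. The maps $f_i'=h^{-1}\circ f_i\circ h$ have the presentation $(a',F')$ given by $a_i'=\exp(\Ave F_i)\,a_i$ and
\begin{equation}\label{newF}
\exp F_i'=\exp(H)\exp(F_i\circ h)\exp(-\Ad(a_i)H\circ f_i')\exp(-\Ave F_i).
\end{equation}
This is the identity $h\circ f_i'=f_i\circ h$ written for the lifts.

\begin{lemma}\label{conjugation}
If $(a,F)$ admits the rotation vector $\alpha$, so does $(a',F')$. If $|F|_1,|H|_1\le1$, then $|a'-a|\le C|F|_0$ and
\[
\big|F'-(F-\Ave F-\dd_1^aH)\big|_0\le C(|F|_1+|H|_1)^2 .
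\]
\end{lemma}

\begin{proof}
By \eqref{newF}, $\bar a_i'+\bar F_i'=\bar a_i+\bar F_i\circ h+\bar H-\bar H\circ f_i'$. Integrating against $h^{-1}_*\mu_i$ proves the first assertion. The points $h(x)$ and $f_i'(x)$ lie within $C(|F|_0+|H|_0)$ of $x$ and $xa_i$ respectively. The estimates now follow from the Baker--Campbell--Hausdorff formula.
\end{proof}

\subsection{The iterative scheme}
Let $\sigma_0,\theta,r_0$ be given by Theorem~\ref{cohomology} for vector fields. By part (i) with $t=1$, we may increase $r_0\ge1$ so that also $|K_bF|_0\le C|F|_{r_0}$. Put
\[
\ell=2r_0,\qquad \sigma=2\sigma_0+2r_0w_1 .
\]

\begin{proposition}\label{step}
There is $c_0\in(0,1)$ with the following property. Let $(a,F)$ be a presentation, $b\in\cB$ and $t\ge1$. Suppose that $|a-b|\le1$ and $\e:=|F|_{\ell,t}\le c_0t^{-\sigma}$. Put
\[
H=K_bS_t(F-\Ave F).
\]
Then $h(x)=x\exp H(x)$ is a diffeomorphism, and the presentation $(a',F')$ in \eqref{newF} satisfies, for every $q\ge1$,
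\begin{enumerate}
\item[(a)] $|H|_{q,t}\le C_qt^{\sigma_0}|F|_0$ and $|a'-a|\le C|F|_0$;
\item[(b)] $|F'|_{q,t}\le C_qt^\sigma|F|_{q,t}$;
\item[(c)] $|F'|_0\le C_qt^\sigma\big(\e\,(\e+|a-b|)^\theta+[F]_{q,t}^{1/2}\big)$.
\end{enumerate}
For fixed $b$ and $t$, the map $(a,F)\mapsto(a',F')$ is continuous in the $C^0$ topology.
\end{proposition}

\begin{proof}
The bound on $H$ follows from Theorem~\ref{cohomology}(i) and Lemma~\ref{calculus}(c). Note that the size of $r'$ in that theorem affects only the constant $C_q$. In particular $t^{w_1}|H|_{q,t}\le C_qc_0$ for all $q$. For small $c_0$, Lemma~\ref{calculus}(e) applies to $h$, Lemma~\ref{calculus}(d) applies to each $f_i$, and $|F|_1,|H|_1\le1$. The bound on $a'-a$ is in Lemma~\ref{conjugation}. Continuity follows from \eqref{newF}, since $F\mapsto H$ is continuous from $C^0$ to $C^\infty$.

By Lemma~\ref{calculus}(d) and (e), we have $|F_i\circ h|_{q,t}\le C_q|F|_{q,t}$ and
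\[
|H\circ h^{-1}\circ f_i\circ h|_{q,t}\le C_q\big(|H|_{q,t}+t^{w_1}|H|_{1,t}|F|_{q,t}\big)\le C_qt^{\sigma_0}|F|_{q,t}.
\]
Now $F_i'$ is a polynomial without constant term in the four exponents in \eqref{newF}, and these are bounded in $C^0$. So the product estimate gives (b).

For (c), put $\mathring F=F-\Ave F$ and write
\[
\mathring F-\dd_1^aH=(\mathring F-\dd_1^bK_b\mathring F)+\dd_1^bK_b(\mathring F-S_t\mathring F)+(\dd_1^b-\dd_1^a)H .
\]
The operators $\dd_1^a-\dd_1^b$ and $\dd_2^a-\dd_2^b$ have norm at most $C|a-b|$ from $C^1$ to $C^0$. Lemma~\ref{commutator} therefore gives $|\dd_2^b\mathring F|_0\le C|F|_1(|F|_1+|a-b|)$. By Theorem~\ref{cohomology}(ii), the first term has $C^0$ norm at most
\[
C|F|_{r_0}(|F|_{r_0}+|a-b|)^\theta\le Ct^\sigma\e\,(\e+|a-b|)^\theta .
\]
By Lemma~\ref{calculus}(a)--(c), the second term is at most
\[
C|\mathring F-S_t\mathring F|_{r_0}\le Ct^{r_0w_1}|\mathring F-S_t\mathring F|_0^{1/2}\,|\mathring F-S_t\mathring F|_{\ell,t}^{1/2}\le C_qt^\sigma[F]_{q,t}^{1/2}.
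\]
The third term is at most $C|a-b|\,|H|_1\le Ct^\sigma\e|a-b|$. The error in Lemma~\ref{conjugation} is at most $Ct^\sigma\e^2$. Adding these four bounds gives (c).
\end{proof}

With $\nu$ from Lemma~\ref{family}, put
\[
\beta=\nu\theta/2,\qquad A=(\sigma+1)/\beta,\qquad t_{n+1}=t_n^{1+\beta},\qquad \e_n=t_n^{-A},
\]
where $t_0$ is large. In particular $\sum_{m\ge n}\e_m\le2\e_n$. Fix an integer $r\ge\ell$ with $\beta r\ge8A+1$. This is the $r$ in Theorems~\ref{transversal} and \ref{rotation}. We call a presentation $(a,F)$ \emph{$n$-good} if
\[
|F|_{r,t_n}\le\e_n\qquad\text{and}\qquad[F]_{r,t_n}\le\e_n^4 .
\]
If $|F|_r\le\e_0^4$, then $(a,F)$ is $0$-good.

\begin{proposition}\label{convergence}
The following holds for all sufficiently large $t_0$.
\begin{enumerate}
\item[(a)] If $(a,F)$ is $n$-good, $b\in\cB$ and $|a-b|\le\e_n^\nu$, then Proposition~\ref{step} applies with $t=t_n$, and $(a',F')$ is $(n+1)$-good.
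\item[(b)] Let $(a^{(n)},F^{(n)})$, $n\ge0$, be obtained from a $0$-good presentation by successive applications of (a), with points $b^{(n)}\in\cB$. Suppose that
\begin{equation}\label{tail}
|a^{(n)}-b^{(n)}|=O\Big(\Big(\sum_{m\ge n}|F^{(m)}|_0\Big)^\nu\Big).
\end{equation}
Then $a^{(n)}$ converges to some $b\in\cB$, and the initial action is conjugate to $\rho^b$ by a $(C/t_0)$-small conjugacy.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $t_n^\sigma\e_n\le t_n^{-1}\le c_0$, so Proposition~\ref{step} applies. Together with Lemma~\ref{calculus}(a), it gives
\[
|F'|_0\le Ct_n^\sigma\e_n^{1+2\beta}=Ct_n^{-1}\e_{n+1},\qquad [F']_{r,t_{n+1}}\le Ct_n^{\sigma-\beta r}\e_n\le Ct_n^{-1}\e_{n+1}^4 .
\]
By Lemma~\ref{calculus}(b), $(a',F')$ is $(n+1)$-good when $t_0$ is large.

(b) Since $|a^{(n+1)}-a^{(n)}|\le C\e_n$, the limit $b$ exists. It lies in $\cB$ because $\cB$ is closed.

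Fix $q\ge r$. Lemma~\ref{calculus}(a),(b) and Proposition~\ref{step}(b) give
\[
|F^{(n+1)}|_{q,t_{n+1}}\le C_q\big(1+t_n^{\sigma-\beta q}|F^{(n)}|_{q,t_n}\big).
\]
As $t_n^{\sigma-\beta q}\to0$, the sequence $|F^{(n)}|_{q,t_n}$ is bounded. Hence
\begin{equation}\label{high}
[F^{(n+1)}]_{q,t_{n+1}}=O(t_n^{\sigma-\beta q})\qquad\text{for every }q\ge r .
\end{equation}

We claim that $\delta_n=|F^{(n)}|_{\ell,t_n}$ is $O(t_n^{-B})$ for every $B$. This holds for $B=A$. Suppose it holds for some $B\ge A$. Then $|a^{(n)}-b^{(n)}|=O(t_n^{-\nu B})$ by \eqref{tail}. Use Proposition~\ref{step}(c) and \eqref{high}, with $q$ large in terms of $B$, to get
\[
\delta_{n+1}\le C_q\big(|F^{(n+1)}|_0+[F^{(n+1)}]_{q,t_{n+1}}\big)=O\big(t_n^{\sigma-(1+2\beta)B}\big)=O\big(t_n^{-1}t_{n+1}^{-B}\big).
\]
Since $t_{n+1}\le t_n^2$, the claim holds for $B+\frac12$, and so for all $B$.

Let $h_n(x)=x\exp H_n(x)$ be the conjugacy at step $n$. We have $|H_n|_q\le C_qt_n^{qw_1+\sigma_0}\delta_n$. So $\sum_n|H_n|_q<\infty$ for every $q$, and $\sum_n|H_n|_1\le C/t_0$. By the chain rule, $|\phi\circ h_n|_q\le(1+C_q|H_n|_q)|\phi|_q$ once $|H_n|_q\le1$. Thus the maps $h_0\circ\dots\circ h_n$ are bounded in each $C^q$. They converge uniformly, hence in $C^\infty$. The limit $h$ is $O(1/t_0)$-close to the identity in $C^1$, so it is a diffeomorphism. Passing to the limit in the conjugacy relations gives $f_i(h(x))=h(xb_i)$.
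\end{proof}

\subsection{Control of the translation part}
It remains to keep $a^{(n)}$ close to $\cB$. In Theorem~\ref{rotation} this is done by the invariant measures, as on tori in \cite{DF,P}.

\begin{proof}[Proof of Theorem~\ref{rotation}]
Take $t_0$ large and $\e=\e_0^4$, and start from $(a^*,F)$. Suppose that $n$ steps have been made. Then $|a^{(n)}-a^*|\le C\e_0\le\min\{1,R\}$. By Lemma~\ref{conjugation}, the $n$-good presentation $(a^{(n)},F^{(n)})$ admits the rotation vector $\alpha$. Together with Lemma~\ref{commutator}, this gives
\[
\com(a^{(n)})+|\bar a^{(n)}-\alpha|\le C|F^{(n)}|_0 .
\]
By Lemma~\ref{family}(a) there is $b^{(n)}\in\cB$ with
\[
|a^{(n)}-b^{(n)}|\le C|F^{(n)}|_0^{2\nu}\le|F^{(n)}|_0^\nu\le\e_n^\nu .
\]
So the iteration never stops, and \eqref{tail} holds. Apply Proposition~\ref{convergence}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transversal}]
We may assume that $R$ is small. Take $t_0$ large and $\e=\e_0^4$. We define compact sets $\cV_R=\Omega_{-1}\supset\Omega_0\supset\cdots$, and for $\tau\in\Omega_{n-1}$ an $n$-good presentation $(a^{(n)}(\tau),F^{(n)}(\tau))$ which depends continuously on $\tau$. Start from $(\tau,F^\tau)$. Given stage $n$, put
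\[
\Omega_n=\{\tau\in\Omega_{n-1}:|a^{(n)}(\tau)-a^*|\le\e_n^\nu\},
\]
and on this set apply Proposition~\ref{convergence}(a) with $b=a^*$.

By Tietze's theorem, $a^{(n+1)}-a^{(n)}$ extends from $\Omega_n$ to a continuous map $\Delta_n:\cV_R\to\n^k$ with $|\Delta_n|\le C\e_n$. If $\Omega_n$ is empty, take $\Delta_n=0$. The map
\[
g(\tau)=\tau+\sum_{n\ge0}\Delta_n(\tau)
\]
is continuous and moves points by at most $C\e_0$. By Lemma~\ref{family}(c) there is $\tau$ with $\Pi(g(\tau))=a^*$.

We show that $\tau$ belongs to every $\Omega_n$. Suppose that $\tau\in\Omega_{n-1}$. Then $a^{(n)}(\tau)=\tau+\sum_{m<n}\Delta_m(\tau)$, so $|g(\tau)-a^{(n)}(\tau)|\le C\e_n$. By Lemma~\ref{commutator}, it follows that $\com(g(\tau))\le C\e_n$. By Lemma~\ref{family}(b), $|g(\tau)-a^*|\le C\e_n^{2\nu}$. Therefore $|a^{(n)}(\tau)-a^*|\le C\e_n^{2\nu}\le\e_n^\nu$, that is, $\tau\in\Omega_n$.

For this $\tau$ the iteration never stops, and $a^{(n)}\to a^*$. Hence $|a^{(n)}-a^*|\le C\sum_{m\ge n}|F^{(m)}|_0$, which implies \eqref{tail}. Proposition~\ref{convergence}(b) conjugates $(\tau,F^\tau)$ to $\rho$.
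\end{proof}

\section{Proofs of Theorem~\ref{heisenberg} and Corollary~\ref{flows}}\label{last}

\subsection{Heisenberg nilmanifolds}
Let $Z$ generate $\log(\Gamma\cap N_2)$. Write $[X,X']=\omega(\bar X,\bar X')Z$, where $\omega$ is a symplectic form.

\begin{proof}[Proof of Theorem~\ref{heisenberg}(a)]
Sufficiency is Theorem~\ref{rotation}. For necessity we construct arbitrarily small perturbations $(f_i)$ which admit the rotation vector $\alpha$, and for which the equations
\begin{equation}\label{conjeq}
f_i(h(x))=h(xb_i),\qquad h(x)=x\exp H(x),\qquad \bar b=\alpha,
\end{equation}
have no solution with $h$ a smooth diffeomorphism and $b\in\cB$.

Suppose first that \eqref{D1} fails. For $\la\in\Lambda_1$ let $e_\la\in\cH_\la$ be the corresponding character of the base torus. By ergodicity there are $\la_m\in\Lambda_1$ with $2\le|\la_1|<|\la_2|<\cdots$ and
\[
0<\max_i\big|e^{2\pi\mathrm i\la_m(\alpha_i)}-1\big|\le|\la_m|^{-m}.
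\]
The functions $\phi_i=\operatorname{Re}\sum_m(e^{2\pi\mathrm i\la_m(\alpha_i)}-1)e_{\la_m}$ form a smooth cocycle. So the maps $f_i(x)=x\exp(\e\phi_i(x)Z)a_i^*$ commute. They admit the rotation vector $\alpha$.

Assume \eqref{conjeq}. Projecting to the torus shows that $\bar H(xb_i)-\bar H(x)$ is constant, and so zero by averaging. Smooth $\rho^b$-invariant functions are constant. On the torus this follows from ergodicity. For $\la\in\Lambda_2$ it follows from $GL_i=I$, which for a fixed $\la$ requires only $\alpha_i\ne0$. Thus $\bar H$ is constant, and $h(x)=xg\exp(v(x)Z)$ with $g\in N$ and $v$ smooth. Now \eqref{conjeq} says that $v(xb_i)-v(x)-\e\phi_i(xg)$ is constant. Hence $|\langle v,e_{\la_m}\rangle|=\e/2$ for all $m$, which is impossible.

Suppose next that \eqref{D1} holds and the $\alpha_i$ span a line. Write $\log a_i^*=\vartheta_iY+z_iZ$ with $\bar Y\ne0$. Choose rational numbers $z_i'$ close to $z_i$, with a common denominator $q$, and let $\la(Z)=q$. By the Stone--von Neumann theorem, $\cH_\la$ contains a copy of $L^2(\R^n)$ in which $Y=\partial/\partial y_1$ and the smooth vectors are the Schwartz functions. A Gaussian is not the derivative of a Schwartz function. Taking the real or the imaginary part of the corresponding function on $M$, we find a real smooth $\phi$ of zero average, invariant under $\exp(Z/q)$, which is not in $YC^\infty(M)$.

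Let $\varphi^u$ be the flow of $\tilde Y=(1+\e\phi)^{-1}Y$, and put $f_i(x)=\varphi^{\vartheta_i}(x)\exp(z_i'Z)$. These maps commute. They are as close to the generators of $\rho$ as we wish, if we choose first the $z_i'$ and then $\e$. They preserve $\tilde Y$ and the measure $(1+\e\phi)\,dx$, and this measure gives the rotation vector $\alpha$.

Assume \eqref{conjeq}. By Corollary~\ref{invariant}, $h^*\tilde Y$ is a constant vector field $Y'$. Projecting to the torus, we get $(1+\e\phi\circ h)^{-1}\bar Y=\bar Y'+Y'\bar H$. So $(1+\e\phi)^{-1}=c'+\tilde Yv$ for a constant $c'$ and a smooth function $v$. Thus $1-c'(1+\e\phi)=Yv$. Averaging gives $c'=1$, so $\phi\in YC^\infty(M)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heisenberg}(b)]
For $a$ near $a^*$ the forms $\omega(\,\cdot\,,\bar a_i)$ are independent. So the $\binom k2$ equations $\omega(\bar a_i,\bar a_l)=0$ have independent differentials, which gives the dimension of $\mathcal S$.

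Conjugation by $\exp X$ adds $\omega(\bar X,\bar a_i)Z$ to $\log a_i$. Hence every $a\in\cV$ near $a^*$ can be written as $a_i=g^{-1}\tau_ig$, where $\tau\in\mathcal S$ and $g\in N$ depend continuously on $a$, $\bar\tau=\bar a$, and $g$ is the identity for $a=a^*$. If $\bar a=\alpha$, then $\tau=a^*$, so $\rho^a$ is conjugate to $\rho$ by a translation.

Finally, let $(\tau,F^\tau)$ be a family over $\mathcal S$. Conjugating by $x\mapsto xg$ extends it to the family $F^a(x)=\Ad(g^{-1})F^\tau(xg^{-1})$ over a neighborhood of $a^*$ in $\cV$. Theorem~\ref{transversal} applies to the extended family.
\end{proof}

\subsection{Continuous time}

\begin{proof}[Proof of Corollary~\ref{flows}]
If $0<\eta<|y|$, the set of $u\in[1,2]$ with $\dist(uy,\Z)<\eta$ has measure at most $C\eta$. By the Borel--Cantelli lemma, there is $u\in[1,2]$ such that $u\alpha$ satisfies \eqref{D1}, with a larger exponent. It also satisfies \eqref{D2}.

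Apply Theorem~\ref{transversal} or \ref{rotation} to the time-$u$ maps, with $a_i^*=\exp(uY_i)$. We obtain a small conjugacy $h$ with some $\rho^b$, where $b=a^*$ in the first case and $\bar b=u\alpha$ in the second. The pullbacks by $h$ of the perturbed generators are $\rho^b$-invariant. By Corollary~\ref{invariant} they are constant vector fields $Y_i'$, and they are close to the $Y_i$. The nearby elements $\exp(uY_i')$ and $b_i$ define the same map of $M$, so they are equal. Thus $Y_i'=Y_i$ in the first case and $\bar Y_i'=\alpha_i$ in the second.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{calculus}}

Part (a) holds because $1\le w_j\le w_1$.

(b) Landau's inequality $\sup|v'|^2\le4\sup|v|\sup|v''|$, applied along the flow lines of the $X_p^t$, gives $[\phi]_{q,t}^2\le4[\phi]_{q-1,t}[\phi]_{q+1,t}$. This logarithmic convexity implies the interpolation inequality. The product estimate follows from it and the Leibniz rule.

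(c) Let $\zeta$ be a real Schwartz function on $\R^d$ with integral one and with all other moments zero. Put
\[
S_t\phi(x)=\int_{\R^d}\phi\Big(x\exp\sum_pu_pX_p^t\Big)\zeta(u)\,du .
\]
This operator preserves averages. Taylor's formula along the flow of $\sum u_pX_p^t$ gives the bound on $\phi-S_t\phi$.

The structure constants of the basis $(X_p^t)$ are bounded uniformly in $t$, because brackets raise the level and the weights decrease. So, in the coordinates $u$, the corresponding right invariant vector fields are polynomial, with bounded degrees and coefficients. Since $du$ is a Haar measure, applying $X_p^t$ to $S_t\phi$ amounts, up to sign, to applying such a field to $\zeta$. Hence $X_I^tS_t\phi$ is given by the same integral, with a kernel bounded in $L^1$ uniformly in $t$.

(d) In the left invariant trivialization,
\[
Df\,X_p^t=\Ad(g^{-1})\Big(e^{-\ad F}X_p^t+\frac{1-e^{-\ad F}}{\ad F}\,(X_p^tF)\Big).
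\]
Let $J$ be the matrix of $Df$ in the basis $(X_p^t)$. It is the sum of the uniformly bounded matrix of $\Ad(g^{-1})$ and a remainder. The entries of the remainder are polynomials without constant term in $F$ and the $X_p^tF$, with coefficients $O(t^{w_1})$. By (b),
\[
|J|_0\le C,\qquad |J|_{r-1,t}\le C_r(1+t^{w_1}|F|_{r,t}).
\]
We have $X_p^t(\phi\circ f)=\sum_qJ_{qp}\,(X_q^t\phi)\circ f$. So, for $1\le|I|\le r$, the derivative $X_I^t(\phi\circ f)$ is a sum of products of a derivative of some $X_q^t\phi$, evaluated at $f$, and derivatives of entries of $J$. The orders of these derivatives add up to $|I|-1$. Interpolating each factor between the orders $0$ and $|I|-1$ bounds such a product by $C_r(|\phi|_{r,t}+|\phi|_{1,t}|J|_{r-1,t})$. This proves (d).

(e) The matrix $J$ of $h$ is within $\frac12$ of the identity. So $h$ is a covering map homotopic to the identity, hence a diffeomorphism. The bound for $\phi\circ h$ follows from (d). Moreover $|J^{-1}|_{r-1,t}\le C_{r,B}$, and
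\[
X_p^t(\phi\circ h^{-1})=\Big(\sum_q(J^{-1})_{qp}X_q^t\phi\Big)\circ h^{-1}.
\]
The bound for $\phi\circ h^{-1}$ follows by induction on the order. \qed

\end{document}
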